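# Heisenberg scaling under non-commuting non-Markovian errors in bosonic lattice gravimetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gravimetry with $N$ bosons in $L$ modes under $\ell$ one-body errors whose strengths are redrawn in every shot. For commuting errors, a bound based on an effective Fisher information was recently found to allow Heisenberg scaling when $L\ge\ell+2$. We determine when this scaling is actually attained, for errors that need not commute and that have any fixed probability density. Under an explicit condition that holds generically, almost every Haar random probe attains it when $L\ge\ell+1$. For example, a tilt can be measured with Heisenberg scaling while all $L-1$ hopping rates fluctuate. This threshold is sharp: when $L\le\ell$, generic errors drive a random probe to the maximally mixed state. For generic weak errors with $\ell\ge L-1+\sqrt{6L}$, no probe has Heisenberg scaling. For commuting errors we find the exact Heisenberg constant of a random probe, which can be strictly smaller than the effective Fisher information suggests. Finally, we show that a random Loschmidt echo readout loses Heisenberg scaling under a single error of fixed strength, and we give a readout that keeps it.

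## I. Introduction

Entangled sensors offer a precision that improves as $1/N$ with the atom number. The same sensitivity makes them fragile, since a stray field of fixed size is resolved more finely as $N$ grows. In trapped-atom sensors, many such fields are constant during a shot and change between shots. It is therefore important to know how many of these non-Markovian errors a sensor can tolerate.

Hebbe Madhusudhana, Harter and Saxena [1] proposed to detect such errors in the spare modes of a lattice and to remove them by Bayesian post-correction. For on-site errors, their effective Fisher information $F_{\rm eff}$ grows as $N^2$ for most probes when $L\ge\ell+2$, and saturates otherwise. This leaves two questions. First, $F_{\rm eff}$ enters only a lower bound on the estimation error, so its growth does not show that any measurement achieves Heisenberg scaling. Second, the mode count assumes that the errors commute, which excludes fluctuating hopping.

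Several related settings are understood. For Markovian noise, error correction with ancillas restores Heisenberg scaling exactly when the signal lies outside the Lindblad span [2]. Commuting field noise can be avoided in exact or approximate decoherence-free subspaces [3]. Optimal protocols are known for fixed nuisance parameters [4], and hybrid bounds for random ones [5]. Noise governed by a latent variable has been studied in sequential schemes [6]. Random bosonic states are known to be good probes [7]. Closest to our non-commuting result, Riberi, Viola and Marvian [8] found Heisenberg scaling for two modes and one non-parallel noise axis. They use squeezed states in the Holstein–Primakoff approximation and allow arbitrary temporal correlations.

In this work, we answer both questions for any number of modes. We use no ancillas, no control during sensing, and no linearization in the errors.

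The key insight is a count of dimensions. Each error is resolved on the scale $1/N$, so $\ell$ errors spread the probe over about $N^\ell$ distinguishable states. The Hilbert space has dimension of order $N^{L-1}$. The signal survives until the errors overfill this space, and this includes the borderline case $\ell=L-1$.

## II. Problem setup

We consider $N$ bosons on $L\ge2$ sites. The Hilbert space has dimension
$$d=\binom{N+L-1}{N}\sim\frac{N^{L-1}}{(L-1)!}.$$
A Hermitian $L\times L$ matrix $h$ defines the one-body Hamiltonian $\hat h=\sum_{jk}h_{jk}\hat a_j^\dagger\hat a_k$. Gravity corresponds to $h_0=\mathrm{diag}(1,\dots,L)$, although Theorems 1, 2 and 4 hold for any $h_0$. In each shot, a probe $|\psi\rangle$ is prepared, exposed to the signal $\varphi$ and the errors, and measured.

### A. Error model

The errors are given by Hermitian matrices $h_1,\dots,h_\ell$ with $\ell\ge1$. They may contain potentials, hopping, or both. Writing $\theta=(\varphi,\epsilon)$, one atom and $N$ atoms evolve respectively by
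$$u_\theta=e^{-i(\varphi h_0+\sum_i\epsilon_ih_i)},\qquad U_\theta=e^{-i(\varphi\hat h_0+\sum_i\epsilon_i\hat h_i)}. \tag{1}$$
The vector $\epsilon\in\mathbb R^\ell$ is drawn independently in each shot from a known probability density $P$. The Gaussian errors of Ref. [1] are a special case.

We let $N\to\infty$ with $L$, the $h_i$ and $P$ fixed. Positive constants $c,C$ may depend on these data and on $\varphi$, but never on $N$.

## III. Bayesian inference and attainable precision

Since $\epsilon$ is new in every shot, each Bayesian update integrates it out. The likelihood of an outcome $\Pi$ is then $\mathrm{tr}\,\Pi\rho_\varphi$, where
$$\rho_\varphi=\int P(\epsilon)\,U_\theta|\psi\rangle\langle\psi|U_\theta^\dagger\,d\epsilon. \tag{2}$$
Post-correction is therefore the same as inference on $\rho_\varphi$.

Let $\mathcal F(\varphi)$ be the quantum Fisher information (QFI) of $\rho_\varphi$. It is the largest classical Fisher information over all measurements, and it sets the locally attainable variance $1/(\nu\mathcal F)$ for a large number $\nu$ of shots [9]. It always satisfies $\mathcal F\le4\|h_0\|^2N^2$.

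In contrast, $F_{\rm eff}$ is built from the Fisher matrix of the pure states $U_\theta|\psi\rangle$. It describes the response to infinitesimal errors. Errors of fixed strength move the probe far outside this regime once $N$ is large.

## IV. Correcting non-commuting errors in gravimetry

### A. Random probes

We use two conditions on the single-atom matrices.

- **(A)** For some $z\in\mathbb C^L$, the vectors $z,h_0z,h_1z,\dots,h_\ell z$ are linearly independent over $\mathbb R$.
- **(B)** For some $z\in\mathbb C^L$, the real span of $z,h_1z,\dots,h_\ell z$ has dimension at least $L+1$.

As $h$ varies, $hz$ ranges over the real space $\{v:z^\dagger v\in\mathbb R\}$, which has dimension $2L-1\ge L+1$. Hence, for almost every choice of matrices, (A) holds if $\ell\le L-1$ and (B) holds if $\ell\ge L$.

**Theorem 1.** *Let $\psi$ be Haar random and let $P$ be any density. The following statements hold for all $\varphi$ outside a discrete set. This set does not contain $0$, and it is empty if all the $h_i$ commute.*

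*(a) Suppose that $L\ge\ell+1$ and (A) holds. There are constants $c,C,T>0$ such that, for large $N$ and with probability at least $1-2e^{-cd}$,*
$$\frac NT\int_\varphi^{\varphi+T/N}\mathcal F(\varphi')\,d\varphi'\ \ge\ cN^2. \tag{3}$$
*Moreover, this window contains an operating point $\varphi_1$ with the following property. A two-outcome measurement, repeated $\nu$ times, estimates any signal within $c/N$ of $\varphi_1$ with mean square error at most $C/(\nu N^2)$, for every $\nu\ge1$.*

*(b) Suppose that (B) holds. Then*
$$\mathbb E\,\|\rho_\varphi-\mathbb 1/d\|_1\to0\qquad\text{and}\qquad\mathbb E\,\mathcal F(\varphi)=o(N^2).$$

See Secs. S1–S3 of the Supplementary Information for the proof.

For diagonal matrices, (A) says that $\mathbb 1,h_0,\dots,h_\ell$ are linearly independent. This is the nonsingularity condition of Ref. [1], and it forces $L\ge\ell+2$. Theorem 1 thus shows that the scaling proposed there is attained, and that non-commuting errors need one mode fewer.

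As an example, let all hopping rates fluctuate, so that $h_j=|j\rangle\langle j+1|+{\rm h.c.}$ for $j=1,\dots,L-1$. Take $z_j=i^j$. For real coefficients, with $c_0=c_L=0$,
$$\Big[\Big(a+bh_0+\sum_kc_kh_k\Big)z\Big]_j=z_j\,\big[a+bj+i(c_j-c_{j-1})\big].$$
This vanishes for all $j$ only if all the coefficients vanish. Hence (A) holds with $\ell=L-1$, and the tilt is measured with Heisenberg scaling.

Now add a fluctuating trap, $h_L=\mathrm{diag}(j^2)$, with $L\ge3$. The same calculation gives (B), so random probes fail. The bound $F_{\rm eff}^Q$ of Ref. [1] misses this transition. At $\theta=0$ it grows as $N^2$ for a random probe whenever $\mathbb 1,h_0,\dots,h_\ell$ are linearly independent.

### B. Arbitrary probes

A probe tailored to the errors might do better than a random one. We next show that it cannot tolerate many more of them. Let $\mathcal Z$ be the set of matrices $e_1e_1^\dagger-e_2e_2^\dagger$ with $e_1,e_2\in\mathbb C^L$ orthonormal.

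- **(C)** For every $Z\in\mathcal Z$ with $\mathrm{tr}\,Zh_i=0$ for $i=1,\dots,\ell$, the real antisymmetric matrix $\big(i\,\mathrm{tr}\,Z[h_j,h_k]\big)_{j,k=1}^\ell$ has rank at least $L$.

**Theorem 2.** *If (C) holds, there is an $r_0>0$, depending only on the matrices $h_i$, such that for $|\varphi|<r_0$ and every density $P$,*
$$\limsup_{N\to\infty}\ \sup_\psi\ \frac{\mathcal F(\varphi)}{N^2}\ \le\ 4\|h_0\|^2\,\Pr(|\epsilon|\ge r_0). \tag{4}$$
*Condition (C) holds for almost every $(h_1,\dots,h_\ell)$ if $\ell\ge L-1+\sqrt{6L}$, and also if $L=2$ and $\ell\ge2$.*

The proof is in Sec. S4. For errors confined to $|\epsilon|<r_0$, no probe has Heisenberg scaling. The largest tolerable number $\ell_c$ of generic weak errors, optimized over all probes and measurements, therefore satisfies
$$L-1\le\ell_c<L-1+\sqrt{6L}. \tag{5}$$
In particular $\ell_c/L\to1$ as $L\to\infty$, and $\ell_c=1$ for two modes.

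### C. Spatial inhomogeneity

For the on-site errors of Ref. [1], $h_i=\mathrm{diag}(f_{i1},\dots,f_{iL})$, we can find the exact constant. Let $x$ be uniformly distributed on the simplex $\Delta=\{x_j\ge0,\ \sum_jx_j=1\}$, and define
$$s(x)=\sum_jjx_j,\qquad y_i(x)=\sum_jf_{ij}x_j.$$

**Theorem 3.** *Let $\mathbb 1,h_0,\dots,h_\ell$ be diagonal and linearly independent, and let $\psi$ be Haar random. For every density $P$ and every $\varphi$,*
$$\frac{\mathcal F}{N^2}\ \longrightarrow\ F_*=4\,\mathbb E\,\mathrm{Var}(s\,|\,y)>0\qquad\text{in probability.} \tag{6}$$

The proof is in Sec. S5. The limit does not depend on the strength or the shape of the error distribution.

For comparison, the Haar averages of Ref. [1] give $F^Q_{\rm eff}/N^2\to4\min_\beta\mathrm{Var}(s-\beta\cdot y)$, where we have restored the conventional factor 4 in the QFI matrix. This is the residual of the best linear prediction of $s$ from $y$. Equation (6) is the residual of the best nonlinear prediction. Thus $F^Q_{\rm eff}$ is asymptotically attainable if and only if $\mathbb E[s|y]$ is affine in $y$.

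For instance, take $L=3$ and $f=(1,-1,0)$, so that $s=(3-y+3x_3)/2$. The density of $y$ is $1-|y|$, and given $y$, the variable $x_3$ is uniform on $[0,1-|y|]$. Hence $\mathbb E\,\mathrm{Var}(x_3|y)=1/24$. On the other hand, $x_3$ is uncorrelated with $y$ and has variance $1/18$. We obtain $F_*=3/8$, whereas $F_{\rm eff}^Q/N^2\to1/2$.

## V. Proposed experiment

### A. Loschmidt echo readout

Reference [1] proposes to apply a random unitary $U_{SP}$ to a Fock state, undo it after sensing, and count the atoms on each site. At fixed error strength, this readout does not give Heisenberg scaling.

**Theorem 4.** *Let $U_{SP}$ be Haar random, and suppose that some error matrix is not a multiple of $\mathbb 1$. For $\varphi$ outside a discrete set as in Theorem 1, the outcome distribution of the echo satisfies*
$$\mathbb E\sum_{\vec n}\big|p(\vec n|\varphi)-1/d\big|\to0,$$
*and its mean classical Fisher information is $o(N^2)$.*

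The proof is in Sec. S6. The information is still present in $\rho_\varphi$, but the echo basis does not reveal it.

### B. A two-outcome readout

The proof of Theorem 1(a) gives the following replacement. As usual in local estimation, it assumes that $\varphi$ has already been located to within a distance of order $1/N$.

> **Box 1: Sensing sequence**
>
> 1. Choose a random probe $\psi$ once, and compute $\rho_\varphi$ from Eq. (2).
> 2. Find the point $\varphi_1$ in the window of Eq. (3) that maximizes $\|\partial_\varphi\rho_\varphi\|_1$. Let $\Pi$ project onto the positive eigenspace of $\partial_\varphi\rho_\varphi$ there.
> 3. In each shot, prepare $\psi$ and sense, adding a known tilt to work near $\varphi_1$.
> 4. Measure $\{\Pi,\mathbb 1-\Pi\}$.
> 5. Estimate $\varphi$ by matching $\mathrm{tr}\,\Pi\rho_\varphi$ to the observed frequency.

We do not claim that $\Pi$ has a short pulse sequence.

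## VI. Relation to randomizing channels

A number of random unitaries proportional to $d$ suffices to randomize a $d$-dimensional system approximately [10]. The dimension of the symmetric subspace also limits how well a group parameter can be estimated [11]. Theorem 1 expresses the same principle for a smooth, deterministic family of unitaries, with $N^\ell$ in the role of their number.

At $\ell=L-1$, the ratio $N^\ell/d$ stays bounded and the randomization is incomplete. The state $\rho_\varphi$ keeps a random pattern of finite contrast, and this pattern changes when $\varphi$ moves by order $1/N$. Averaging over a window of $\varphi$ adds one more parameter and erases the pattern. Our proof of Theorem 1(a) compares these two states.

## VII. Conclusions

We have shown that random bosonic probes attain Heisenberg scaling under generic shot-to-shot one-body errors exactly when $L\ge\ell+1$. For weak errors, no probe tolerates more than $O(\sqrt L)$ additional sources. For on-site errors, we have replaced the effective Fisher information by the exact attainable constant.

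Two questions remain open. One is whether $\ell_c=L-1$ for tailored probes when $L>2$. The other is how to implement the readout of Box 1 efficiently with lattice controls.

---

# Supplementary Information

We write $\overline{\rm tr}=\mathrm{tr}/d$, $b=\|h_0\|$ and $\dot\rho=\partial_\varphi\rho$. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert–Schmidt norms. Duhamel's formula gives $\|\partial_\varphi^kU_\theta\|\le(bN)^k$.

For Haar random $\psi$ we use the standard formula
$$\mathbb E\prod_{j=1}^k\langle\psi|a_j|\psi\rangle=\frac{1}{d(d+1)\cdots(d+k-1)}\sum_{\pi\in S_k}\ \prod_{\text{cycles of }\pi}\mathrm{tr}\prod_{j\in\text{cycle}}a_j. \tag{S1}$$

For a unit vector $z\in\mathbb C^L$, let $|z\rangle=z^{\otimes N}$. Let $dz$ be the invariant probability measure on $\mathbb{CP}^{L-1}$, so that $d\int|z\rangle\langle z|\,dz=\mathbb 1$. A function $0\le q\le1$ on $\mathbb{CP}^{L-1}$ defines the filter
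$$Q=d\int q(z)|z\rangle\langle z|\,dz,\qquad0\le Q\le\mathbb 1,\qquad\overline{\rm tr}\,Q=\int q.$$

## S1. Three lemmas

The single-atom generators are
$$G_i(\theta)=iu_\theta^\dagger\partial_iu_\theta=\int_0^1e^{it\,\theta\cdot h}\,h_i\,e^{-it\,\theta\cdot h}\,dt,\qquad i=0,\dots,\ell.$$
For $I\subset\{0,\dots,\ell\}$, call $z$ *$I$-regular at $\theta$* if $z$ and the vectors $G_i(\theta)z$ with $i\in I$ are linearly independent over $\mathbb R$. Equivalently, the gradients of the functions $z^\dagger G_iz$ on $\mathbb{CP}^{L-1}$ are independent at $z$.

Regularity is the nonvanishing of a Gram determinant that is real-analytic in $(\theta,z)$. Suppose that some $z_0$ is $I$-regular at $\theta=0$. The zeros of this determinant along $(\varphi,0,z_0)$ then form a discrete set of $\varphi$ that does not contain $0$. For every other $\varphi$, analyticity gives:

$$\text{for almost every }(\epsilon,z),\ \ z\text{ is }I\text{-regular at }(\varphi,\epsilon). \tag{S2}$$

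If the matrices commute, then $G_i=h_i$ and the discrete set is empty.

**Lemma 1.** *Let $q$ be smooth and supported on points that are $I$-regular at $\theta_*$. There is a ball around $\theta_*$ in which, for every $k$ and all $\theta,\theta'$ that agree outside $I$,*
$$\kappa(\theta,\theta'):=\overline{\rm tr}\big(QU_\theta^\dagger U_{\theta'}\big)\quad\text{satisfies}\quad|\kappa|\le C_k\,(1+N|\theta-\theta'|)^{-k}.$$

*Proof.* We have $\kappa=\int q\,g^N dz$, where $g(z)=z^\dagger u_\theta^\dagger u_{\theta'}z$ and $|g|\le1$. Write $\theta'-\theta=\delta\,\omega$ with $|\omega|=1$. In a ball of radius $r$,
$$u_\theta^\dagger u_{\theta'}=\mathbb 1-i\delta\,[\,\omega\cdot G(\theta_*)+O(r)\,].$$
Let $v$ be the gradient vector field of $z^\dagger\,\omega\cdot G(\theta_*)\,z$. By regularity and compactness, $|v|\ge c$ on the support of $q$, uniformly in $\omega$.

The function $\beta=v(g)/\delta=-i|v|^2+O(r)$ has uniformly bounded derivatives. For small $r$ it is bounded away from zero on this support. Now use
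$$g^N=\frac{v(g^{N+1})}{(N+1)\,\delta\,\beta}$$
and integrate by parts $k$ times. This gives $|\kappa|\le C_k(N\delta)^{-k}$. Also $|\kappa|\le1$. ∎

**Lemma 2.** *Assume (S2) and fix $\eta>0$. Each state below can be written as $\mathbb 1/d+Y+R$, where $Y$ and $R$ are Hermitian, depend on $\psi$, and satisfy $\mathbb E\|R\|_1\le\eta$.*

*(i) If $0\notin I$, this holds for $\rho_{\varphi'}$ with $\mathbb E\|Y\|_2^2\le C_\eta N^{-|I|}$, uniformly for $\varphi'$ in a neighborhood of $\varphi$.*

*(ii) If $I=\{0,\dots,\ell\}$, it holds for*
$$\bar\rho=\frac NT\int_\varphi^{\varphi+T/N}\rho_{\varphi'}\,d\varphi'$$
*with $\mathbb E\|Y\|_2^2\le C_\eta/(TN^\ell)$. Here $T>0$ is arbitrary, $N$ is large enough, and $C_\eta$ does not depend on $T$.*

*Proof.* For a finite measure $\mu$ on $\theta$ and a filter $Q$, define
$$Y[\mu]=\int U_\theta\Big(Q^{1/2}|\psi\rangle\langle\psi|Q^{1/2}-\frac Qd\Big)U_\theta^\dagger\,d\mu.$$
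Apply Eq. (S1) with $k=2$ to the squared norm of the first term. The transposition contributes at most the squared norm of its mean. Therefore
$$\mathbb E\|Y[\mu]\|_2^2\le\iint|\kappa|^2\,d\mu\,d\mu. \tag{S3}$$

Next, $(\mathbb 1-Q^{1/2})^2\le\mathbb 1-Q$ gives $\mathbb E\|(\mathbb 1-Q^{1/2})\psi\|^2\le1-\int q$. Also $\|Q/d-\mathbb 1/d\|_1=1-\int q$. Hence the difference between $\int U_\theta(|\psi\rangle\langle\psi|-\mathbb 1/d)U_\theta^\dagger\,d\mu$ and $Y[\mu]$ has mean trace norm at most $3(1-\int q)^{1/2}$ times the mass of $\mu$.

Choose a constant $M$ and a compact set $K$ with two properties. Almost every $z$ is regular at $(\varphi,\epsilon)$ for each $\epsilon\in K$, and $\min(P,M)1_K$ has mass at least $1-\eta/4$. The rest of $P$ contributes at most $\eta/2$ to $\|R\|_1$.

For each $\epsilon\in K$, choose a smooth $q$ supported on regular points with $3(1-\int q)^{1/2}\le\eta/2$, and take the ball of Lemma 1. Finitely many of these balls cover $\{\varphi\}\times K$. Split $K$ accordingly, and let $Y$ be the sum of the operators $Y[\mu]$ of the pieces. Then $\mathbb E\|R\|_1\le\eta$.

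In case (ii), each $\mu$ has mass at most 1 and density at most $MN/T$. Equation (S3) and Lemma 1 give $\mathbb E\|Y[\mu]\|_2^2\le C(MN/T)N^{-\ell-1}$.

In case (i), first fix the coordinates outside $I$. The same argument gives $CN^{-|I|}$ for each slice. Minkowski's inequality extends this to the integral over the slices. ∎

**Lemma 3.** *Let $p_\varphi$ be the outcome distribution of any fixed projective measurement on $\rho_\varphi$, and let $F$ be its Fisher information at $\varphi$. For every $t>0$,*
$$\frac{\sqrt F}{N}\le\frac2t\sum_\pm\|p_{\varphi\pm t/N}-p_\varphi\|_1^{1/2}+2b^2t. \tag{S4}$$
*The same bound holds for $\mathcal F$, with $\rho$ in place of $p$.*

*Proof.* Purify $\rho_\varphi$ by the vector-valued function $\Psi(\varphi):\epsilon\mapsto U_\theta\psi$ in $L^2(P)$. Put $a_k=\|\Pi_k\Psi\|$, so that $F=4\sum_{a_k>0}\dot a_k^2$.

Let $\Xi$ be the remainder in $\Psi(\varphi+\sigma)=\Psi+\sigma\dot\Psi+\Xi$, so that $\|\Xi\|\le\sigma^2b^2N^2/2$. Projecting onto the unit vector $\Pi_k\Psi/a_k$ gives
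$$a_k(\varphi+\sigma)-a_k(\varphi)\ge\sigma\dot a_k-\|\Pi_k\Xi\|.$$
Take the Euclidean norm over those $k$ with $\sigma\dot a_k>0$, and use $\sum_k(\sqrt{p_k}-\sqrt{p_k'})^2\le\|p-p'\|_1$. Adding the results for $\sigma=\pm t/N$ gives Eq. (S4). For $\mathcal F$, apply it to a measurement that is optimal at $\varphi$. ∎

## S2. Proof of Theorem 1(a)

By (A), statement (S2) holds for $I=\{0,\dots,\ell\}$. The assumption $L\ge\ell+1$ enters only through $N^\ell\le Cd$.

**A test operator.** Choose $\epsilon_*$ in the support of $P$ such that some $z$ is regular at $(\varphi,\epsilon_*)$. Take a nonzero smooth $q$ supported on regular points, and a ball $B$ around $\epsilon_*$ on which Lemma 1 applies. Define
$$W_\epsilon=U_{(\varphi,\epsilon)}Q^{1/2},\qquad\Lambda=N^\ell\int_BW_\epsilon|\psi\rangle\langle\psi|W_\epsilon^\dagger\,d\epsilon\ \ge0.$$
The Gram kernel $\overline{\rm tr}\,W_\epsilon^\dagger W_{\epsilon'}$ equals $\kappa$, and Lemma 1 gives $\sup_\epsilon\int_B|\kappa|\,d\epsilon'\le CN^{-\ell}$. By Schur's test, the integral operators with kernels $\kappa$ and $|\kappa|$ have norm at most $CN^{-\ell}$. This implies the Bessel inequality
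$$\int_B\big|\overline{\rm tr}\,W_\epsilon^\dagger A\big|^2d\epsilon\le CN^{-\ell}\qquad\text{whenever }\|A\|\le1. \tag{S5}$$

We claim that, for large $N$,
$$\mathbb E\,\mathrm{tr}\,\Lambda(\rho_\varphi-\mathbb 1/d)\ge c_1>0,\qquad\mathbb E\|\Lambda\|_2^2\le CN^\ell,\qquad\mathbb E\,\mathrm{tr}\,\Lambda^2\rho_\varphi\le C. \tag{S6}$$

*First estimate.* Write $U'=U_{(\varphi,\epsilon')}$. By Eq. (S1), the left side equals
$$N^\ell\int_Bd\epsilon\int P(\epsilon')\,d\epsilon'\left[\frac d{d+1}\big|\overline{\rm tr}\,W_\epsilon^\dagger U'\big|^2-\frac{\overline{\rm tr}\,Q}{d(d+1)}\right].$$
The second term contributes $O(N^\ell/d^2)=o(1)$. The first is nonnegative, so we may restrict it to $\epsilon'$ in the ball of half the radius and to $|\epsilon-\epsilon'|\le c/N$.

For small $c$ we have $\|U_{(\varphi,\epsilon)}^\dagger U'-\mathbb 1\|\le1/2$ there, and hence
$$\big|\overline{\rm tr}\,W_\epsilon^\dagger U'\big|\ge\tfrac12\overline{\rm tr}\,Q^{1/2}\ge\tfrac12\textstyle\int q.$$
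The smaller ball has positive probability, which proves the estimate.

*Second estimate.* Equation (S1) gives
$$\mathbb E\|\Lambda\|_2^2\le N^{2\ell}\iint_{B\times B}\big(|\kappa|^2+1/d\big)\le CN^\ell.$$

*Third estimate.* Fix $\epsilon'$. Abbreviate $W_j=W_{\epsilon^{(j)}}$ for two integration variables, and put $\alpha_j=\overline{\rm tr}\,W_j^\dagger U'$. We must bound
$$N^{2\ell}\iint_{B\times B}\mathbb E\,\langle\psi|U'^\dagger W_1|\psi\rangle\langle\psi|W_1^\dagger W_2|\psi\rangle\langle\psi|W_2^\dagger U'|\psi\rangle.$$
By Eq. (S1) with $k=3$, the modulus of the integrand is at most
$$|\alpha_1\kappa\,\alpha_2|+\frac1d\Big(|\alpha_1|\,\big|\overline{\rm tr}\,W_1^\dagger W_2W_2^\dagger U'\big|+|\alpha_2|\,\big|\overline{\rm tr}\,W_2^\dagger W_1W_1^\dagger U'\big|+|\kappa|\Big)+\frac2{d^2}.$$

The first term integrates to at most $CN^{-2\ell}$, by the operator bound on $|\kappa|$ and Eq. (S5). For the first term in the bracket, integrate over $\epsilon^{(1)}$ using Cauchy–Schwarz, and apply Eq. (S5) to both factors. This gives $CN^{-\ell}$. The second term in the bracket is symmetric to it, and the third also gives $CN^{-\ell}$.

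The total is at most $C(1+N^\ell/d+N^{2\ell}/d^2)\le C$, uniformly in $\epsilon'$. This proves Eq. (S6).

**Comparison with the window average.** Put $\Lambda_M=\min(\Lambda,M)$, so that $0\le\Lambda-\Lambda_M\le\Lambda^2/M$. Decompose $\bar\rho$ by Lemma 2(ii). Then
$$\mathrm{tr}\,\Lambda_M(\rho_\varphi-\bar\rho)\ge\mathrm{tr}\,\Lambda(\rho_\varphi-\mathbb 1/d)-\frac{\mathrm{tr}\,\Lambda^2\rho_\varphi}M-\|\Lambda\|_2\|Y\|_2-M\|R\|_1.$$
By Eq. (S6), the mean of the right side is at least
$$c_1-C/M-C\sqrt{C_\eta/T}-M\eta.$$
Choose $M$ large, then $\eta$ small, and then $T$ large, so that this exceeds $c_1/2$. It follows that $\mathbb E\|\rho_\varphi-\bar\rho\|_1\ge c_1/(2M)=:2c_2$.

This norm is a 4-Lipschitz function of $\psi$. Lévy's lemma [12] states that a Lipschitz function on the unit sphere of $\mathbb C^d$ deviates from its mean by a fixed amount with probability at most $2e^{-cd}$. Outside this event,
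$$c_2\le\|\rho_\varphi-\bar\rho\|_1\le\int_\varphi^{\varphi+T/N}\|\dot\rho_{\varphi'}\|_1\,d\varphi'. \tag{S7}$$
Measuring in the eigenbasis of $\dot\rho$ shows that $\|\dot\rho\|_1\le\sqrt{\mathcal F}$. Cauchy–Schwarz now gives Eq. (3).

**The estimator.** By Eq. (S7), the point $\varphi_1$ of Box 1 has $\|\dot\rho_{\varphi_1}\|_1\ge c_2N/T$. The probability $p(\varphi')=\mathrm{tr}\,\Pi\rho_{\varphi'}$ therefore satisfies $\dot p(\varphi_1)\ge c_2N/(2T)$, while $|\ddot p|\le4b^2N^2$. Hence
$$\dot p\ge\frac{c_2N}{4T}\qquad\text{for}\qquad|\varphi'-\varphi_1|\le\frac{c_2}{16Tb^2N}.$$
Clip the observed frequency to the range of $p$ on this interval and apply $p^{-1}$. The frequency has variance at most $1/(4\nu)$, so the mean square error is at most $4T^2/(c_2^2\nu N^2)$. ∎

## S3. Proof of Theorem 1(b)

By (B), statement (S2) holds for some $I\subset\{1,\dots,\ell\}$ with $|I|=L$. Lemma 2(i) and $\|Y\|_1\le\sqrt d\,\|Y\|_2$ give
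$$\mathbb E\|\rho_{\varphi'}-\mathbb 1/d\|_1\le\eta+\big(C_\eta\,d\,N^{-L}\big)^{1/2}=\eta+O(N^{-1/2})$$
for $\varphi'$ near $\varphi$. Since $\eta$ is arbitrary, this mean tends to zero at $\varphi'=\varphi$ and at $\varphi'=\varphi\pm t/N$.

Lemma 3 then gives $\limsup\mathbb E\sqrt{\mathcal F}/N\le2b^2t$ for every $t>0$. Since $\mathcal F/N^2$ is bounded, $\mathbb E\mathcal F=o(N^2)$. ∎

## S4. Proof of Theorem 2

By convexity of the QFI and the bound $\mathcal F\le4b^2N^2$, it suffices to treat densities concentrated on $|\epsilon|<r_0$. By Lemma 3, it then suffices to show that, for each fixed real $t$,
$$\sup_\psi\|\rho_{\varphi+t/N}-\rho_\varphi\|_1\to0. \tag{S8}$$
This statement is stable under $L^1$ approximation of $P$. We may thus assume that $P$ is smooth and compactly supported in this ball. Let $\Phi_\varphi$ denote the channel in Eq. (2).

Fix a small $\delta>0$. Partition $\mathbb{CP}^{L-1}$ into the Voronoi cells $X_a$ of a maximal $\delta$-separated set in the Fubini–Study metric. Call two cells *near* if their distance is less than $\delta$, and *far* otherwise. Each cell is near at most $C$ cells, independently of $\delta$.

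Let $Q_a$ be the filter of the indicator of $X_a$, and put $\psi_a=Q_a\psi$ and $\pi_a=\langle\psi|Q_a|\psi\rangle$. Then $\sum_a\psi_a=\psi$, $\sum_a\pi_a=1$ and $\|\psi_a\|^2\le\pi_a$. We treat the terms $|\psi_a\rangle\langle\psi_{a'}|$ separately.

### A. Near cells

Fix $\theta$, and let $g$ be the value of $z^\dagger G_0z$ at a point of $X_a$. For $z\in X_a\cup X_{a'}$,
$$(\hat G_0-Ng)|z\rangle=O(N\delta)\,|z\rangle+|\xi_z\rangle.$$
Here $\|\xi_z\|\le b\sqrt N$, and $\xi_z$ has exactly one atom outside the mode $z$. Let $\Pi_z$ be the rank-$(L-1)$ projector onto such states. Schur's lemma gives $d\int\Pi_z\,dz=(L-1)\mathbb 1$. Therefore
$$(\hat G_0-Ng)\,Q_a\,(\hat G_0-Ng)\le C(N^2\delta^2+N)\,\mathbb 1,$$
and so $\|(\hat G_0-Ng)\psi_a\|\le C(N\delta+\sqrt N)\sqrt{\pi_a}$. The same holds for $a'$.

The $\varphi$-derivative of $U_\theta|\psi_a\rangle\langle\psi_{a'}|U_\theta^\dagger$ is unitarily equivalent to $-i[\hat G_0-Ng,|\psi_a\rangle\langle\psi_{a'}|]$. Its trace norm is thus at most $C(N\delta+\sqrt N)\sqrt{\pi_a\pi_{a'}}$. The sum of $\sqrt{\pi_a\pi_{a'}}$ over near pairs is at most $C$. Near pairs therefore contribute at most $C|t|(\delta+N^{-1/2})$ to Eq. (S8).

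### B. Far cells

We show that, uniformly in $\psi$ and in $|\varphi|<r_0$,
$$\big\|\Phi_\varphi(|\psi_a\rangle\langle\psi_{a'}|)\big\|_2\le C_\delta\lambda^L,\qquad\lambda=N^{-1/2+1/(4L)}. \tag{S9}$$
For $z\in X_a$ and $w\in X_{a'}$, consider the kernel
$$k(z',w';z,w)=\langle z'|\Phi_\varphi(|z\rangle\langle w|)|w'\rangle=\int P(\epsilon)\,(z'^\dagger u_\theta z)^N\,\overline{(w'^\dagger u_\theta w)}^{\,N}d\epsilon.$$
By the coherent-state resolution of the identity, the left side of Eq. (S9) is at most the norm of the integral operator $k$ with respect to the measure $d^2\,dz\,dw$. We bound this norm by Schur's test.

**Localization in $\epsilon$.** For $i=1,\dots,\ell$, put
$$m_i(\epsilon)=\mathrm{tr}\,G_i(\theta)(zz^\dagger-ww^\dagger),\qquad S=\{|\epsilon|<r_0:\ |m(\epsilon)|\le2\lambda\}.$$
We claim that, uniformly in the four vectors,
$$|k|\le\int_SP(\epsilon)\,|z'^\dagger u_\theta z|^N\,|w'^\dagger u_\theta w|^N\,d\epsilon+O(N^{-\infty}). \tag{S10}$$

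For small $r_0$, each overlap varies little over the ball. So either one overlap has modulus at most $3/4$ throughout, and $k$ is exponentially small, or both have modulus at least $1/2$ throughout. In the latter case the integrand is $Pe^{iN\phi}$, where $\phi$ has uniformly bounded derivatives.

Let $D=\mathrm{dist}(z',u_\theta z)+\mathrm{dist}(w',u_\theta w)$. Then $\mathrm{Im}\,\phi\ge cD^2$. Differentiating with $\partial_iu_\theta=-iu_\theta G_i$ gives $\nabla\phi=-m+O(D)$. Hence
$$|\nabla\phi|^2+\mathrm{Im}\,\phi\ge c|m|^2.$$

We now use Theorem 7.7.1 of Ref. [13]. For $\mathrm{Im}\,\phi\ge0$ and a compactly supported smooth amplitude $A$, it states that
$$N^j\Big|\int Ae^{iN\phi}\Big|\le C\sum_{|\alpha|\le j}\sup|\partial^\alpha A|\,\big(|\nabla\phi|^2+\mathrm{Im}\,\phi\big)^{|\alpha|/2-j},$$
where $C$ is uniform for $\phi$ in bounded subsets of $C^{j+1}$.

Take $A=P\,[1-\chi(m/\lambda)]$, where $0\le\chi\le1$ is smooth, equals 1 on the unit ball, and is supported in the ball of radius 2. Then $\partial^\alpha A=O(\lambda^{-|\alpha|})$, and $|m|\ge\lambda$ on the support of $A$. This part of the integral is therefore $O((N\lambda^2)^{-j})=O(N^{-j/(2L)})$ for every $j$. This proves Eq. (S10).

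We can instead differentiate with $\partial_iu_\theta=-iG_i'u_\theta$, where $G_i'=u_\theta G_iu_\theta^\dagger$. This proves Eq. (S10) with $S$ replaced by the set $S'$ defined from $m_i'=\mathrm{tr}\,G_i'(z'z'^\dagger-w'w'^\dagger)$.

**The size of $S$.** We have $zz^\dagger-ww^\dagger=\sigma Z$ with $Z\in\mathcal Z$ and $\sigma\ge c\delta$. Expanding $G_i$ gives
$$\frac{m_i}\sigma=\mathrm{tr}\,Zh_i+O(r_0),\qquad\frac{\partial_jm_i}\sigma=\frac i2\,\mathrm{tr}\,Z[h_j,h_i]+O(r_0).$$
By (C) and compactness of $\mathcal Z$, there is a $c>0$ such that every $Z$ falls under one of two cases.

- The vector $(\mathrm{tr}\,Zh_i)_i$ has norm at least $c$. For small $r_0$ and large $N$, the set $S$ is then empty.
- Some $L\times L$ submatrix of $(i\,\mathrm{tr}\,Z[h_j,h_i])$ has smallest singular value at least $c$. For small $r_0$, the corresponding $L$ components of $m/\sigma$ are then a uniformly bi-Lipschitz function of the corresponding $L$ coordinates, with the other coordinates fixed.

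In both cases $S$ has volume at most $C_\delta\lambda^L$. The choice of $r_0$ does not depend on $\delta$. The same bound holds for $S'$ when $\mathrm{dist}(z',w')\ge\delta/2$, since only the sign of the commutator changes.

**Schur's test.** For every unit vector $v$,
$$d\int|z^\dagger v|^Ndz=d\,\frac{\Gamma(L)\Gamma(N/2+1)}{\Gamma(N/2+L)}\le C.$$
Equation (S10) therefore bounds the integral of $|k|$ over $(z',w')$ by $C_\delta\lambda^L$. Its version with $S'$ gives the same bound for the integral over $(z,w)$ when $\mathrm{dist}(z',w')\ge\delta/2$. In the remaining case $D\ge\delta/2$, because $u_\theta$ is an isometry, and $k$ is exponentially small. This proves Eq. (S9).

Each far pair thus has an output of trace norm at most $\sqrt d\,C_\delta\lambda^L\le C_\delta N^{-1/4}$. Letting $N\to\infty$ and then $\delta\to0$ proves Eq. (S8), and hence Eq. (4).

### C. Condition (C) is generic

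The manifold $\mathcal Z$ has dimension $n=4L-6$. Fix $Z\in\mathcal Z$. The form $\Omega(A,B)=i\,\mathrm{tr}\,Z[A,B]$ on Hermitian matrices has the commutant of $Z$ as its kernel. It is nondegenerate on the orthogonal complement, which has dimension $n$.

Let $v_i$ be the component of $h_i$ in this complement. The $\ell$ equations $\mathrm{tr}\,Zh_i=0$ involve only the other components. Put $\mu=\ell-L+1$. We show that the tuples violating (C) at $Z$ have codimension greater than $n$. This is immediate if $\ell>n$. Otherwise there are two cases.

- The $v_i$ are linearly dependent. This has codimension $n-\ell+1$, for a total of $n+1$.
- The $v_i$ are independent. The map $(v_i)\mapsto(\Omega(v_i,v_j))$ is then a submersion onto the antisymmetric matrices. Those of rank at most $L-1$ have codimension at least $\mu(\mu-1)/2$. The total is at least $L-1+\mu(\mu+1)/2$, which exceeds $n$ when $\mu\ge\sqrt{6L}$.

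All these sets are semialgebraic, so their union over $Z$ has positive codimension and measure zero.

For $L=2$, suppose that $h_1$ and $h_2$ have independent traceless parts. Any $Z$ orthogonal to both is proportional to $i[h_1,h_2]\ne0$. The rank is then at least 2, so (C) holds. ∎

## S5. Proof of Theorem 3

Here $\rho_\varphi=e^{-i\varphi\hat h_0}\rho_0e^{i\varphi\hat h_0}$, so $\mathcal F$ does not depend on $\varphi$. Linear independence gives $\ell\le L-2$. It also shows that $s$ is not a function of $y$, so $F_*>0$.

Extend $s$ and $y$ linearly to $\mathbb R^L$. Define
$$e_n(\epsilon)=\sqrt{P(\epsilon)}\,e^{-i\epsilon\cdot y(n)}\in L^2(\mathbb R^\ell),\qquad E_n=|e_n\rangle\langle e_n|,\qquad p_n=|\psi_n|^2.$$
A purification of $\rho_\varphi$ is $\sum_n\psi_ne^{-i\varphi s(n)}|n\rangle|e_n\rangle$.

**Upper bound.** The QFI is at most $4\|\dot\Psi\|^2$ for any purification $\Psi$ [14]. In the state $e_n$, the observable $\hat\xi=i\nabla_\epsilon$ is distributed as $y(n)+\zeta$, where the law of $\zeta$ depends only on $P$. For a bounded continuous function $g$, apply $e^{i\varphi Ng(\hat\xi/N)}$ to the purifying system. This gives
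$$\frac{\mathcal F}{N^2}\le4\sum_np_n\,\mathbb E_\zeta\big[s(n/N)-g\big(y(n/N)+\zeta/N\big)\big]^2.$$
Since $\mathbb Ep_n=1/d$, the mean of the right side tends to $4\,\mathbb E[s-g(y)]^2$. Taking the infimum over $g$ gives $\limsup\mathbb E\mathcal F/N^2\le F_*$.

**Lower bound.** By Uhlmann's theorem [15], the root fidelity of $\rho_0$ and $\rho_{t/N}$ is
$$f_t=\Big\|\sum_np_n\,e^{-its(n/N)}E_n\Big\|_1.$$
The Bures angle is at most the path length $t\sqrt{\mathcal F}/(2N)$. Therefore
$$1-f_t\le\frac{t^2\mathcal F}{8N^2}. \tag{S11}$$
We bound $f_t$ in two steps. Both use the fact that $\|E_n-E_{n'}\|_1$ depends only on $y(n-n')$ and tends to zero with it.

*Step 1: replace $p_n$ by $1/d$.* Round each $y(n)$ to a grid of spacing $\delta$. This changes the operator by an amount that vanishes as $\delta\to0$, uniformly in $N$. There are $O((N/\delta)^\ell)$ occupied grid cells.

By Eq. (S1), the sum of $(p_n-1/d)e^{-its(n/N)}$ over a cell with $m$ points has mean square at most $m/d^2$. By Cauchy–Schwarz, the moduli of these sums have total mean at most $C\sqrt{(N/\delta)^\ell/d}$. This tends to zero because $\ell\le L-2$.

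*Step 2: average along the fibers of $y$.* For a function $w$ on the plane $\sum_jx_j=1$, put
$$K_N[w]=\frac1d\sum_nw(n/N)\,E_n,$$
where $n$ runs over all integer vectors with sum $N$. Normalize the volume so that $\Delta$ has volume 1. For compactly supported, Riemann integrable $w$, the triangle inequality gives $\limsup\|K_N[w]\|_1\le\|w\|_{L^1}$.

Let $a$ satisfy $\sum_ja_j=0$ and $y(a)=0$. The integers $m$ for which $ma$ is within a given distance of $\mathbb Z^L$ have bounded gaps, by almost periodicity of torus rotations. So there are integer vectors $k_N$ with zero sum such that $k_N/N\to a$ and $y(k_N)\to0$. Shifting the summation index by $k_N$ shows that
$$\|K_N[v(\cdot+a)-v]\|_1\to0$$
for every continuous, compactly supported $v$.

A bounded function that annihilates all these differences is invariant under every such translation $a$. It is therefore a function of $y$. By the Hahn–Banach theorem, $1_\Delta\big(e^{-its}-\mathbb E[e^{-its}|y]\big)$ lies in the $L^1$ closure of the span of the differences. Subtracting finite combinations of them from $1_\Delta e^{-its}$, we obtain
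$$\limsup\|K_N[1_\Delta e^{-its}]\|_1\le\mathbb E\big|\mathbb E[e^{-its}|y]\big|=1-\frac{t^2F_*}8+O(t^3).$$

Together with Eq. (S11), the two steps give $\mathcal F/N^2\ge F_*-O(t)-o(1)$ in probability, for every $t>0$. Combining this with the upper bound on the mean proves Eq. (6). ∎

## S6. Proof of Theorem 4

If $h_i$ is not a multiple of $\mathbb 1$, then (S2) holds for $I=\{i\}$. Lemma 2(i) gives $\rho_{\varphi'}=\mathbb 1/d+Y+R$ near $\varphi$, with $\mathbb E\|Y\|_2\le C_\eta N^{-1/2}$ and $\mathbb E\|R\|_1\le\eta$. Taking the trace shows that $|\mathrm{tr}\,Y|\le\|R\|_1$.

The echo measures in the basis $\{U_{SP}|\vec n\rangle\}$. One basis vector is $\psi$, for which $|\langle\psi|Y|\psi\rangle|\le\|Y\|_2$. Given $\psi$, each of the other $d-1$ basis vectors $\chi$ is uniform on the unit sphere of $\psi^\perp$. Let $Y'$ be the compression of $Y$ to $\psi^\perp$. Equation (S1) in dimension $d-1$ gives
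$$(d-1)\,\mathbb E_\chi|\langle\chi|Y|\chi\rangle|\le|\mathrm{tr}\,Y'|+\|Y'\|_2\le\|R\|_1+2\|Y\|_2.$$
It follows that
$$\mathbb E\sum_{\vec n}\big|p(\vec n|\varphi')-1/d\big|\le2\eta+3C_\eta N^{-1/2}.$$
Since $\eta$ is arbitrary, the left side tends to zero at $\varphi'=\varphi$ and at $\varphi'=\varphi\pm t/N$. Lemma 3 then shows, as in Sec. S3, that the mean Fisher information is $o(N^2)$. ∎
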